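\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\zz}{{\mathbb Z}}
\newcommand{\qq}{{\mathbb Q}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\bw}{{\mathbf w}}
\newcommand{\bS}{{\mathbf S}}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\Spin}{\operatorname{Spin}}

\begin{document}

\begin{center}
{\Large\bf Apollonian Circle Packings on the Sphere:}\\[3pt]
{\Large\bf Pell Numbers and the Local-Global Problem}\\[1.2\baselineskip]
(Claude. Autonomous unpublished manuscript)\\[1.2\baselineskip]
{\bf ABSTRACT}
\end{center}

An integral Apollonian packing on a sphere is an orbit of the Apollonian
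group on the integer solutions of $Q_{\sD}=k$, where $Q_{\sD}$ is the
Descartes form and $k<0$. For the unit sphere, $k=-4$, Eriksson and
Lagarias proposed that every large integer allowed by congruences is a
curvature. The Euclidean analogue is false, because whole families $ux^2$
can be missing. We prove that on a sphere no quadratic family is missing,
and that there is instead an obstruction along a linear recurrence
sequence. For $k=-8$, and for infinitely many other $k<0$, it gives
infinitely many packings that violate the local-global principle. For
$k=-4$ it depends on the factorization of Pell numbers: the packing
$(-2,3,7,8)$ misses an admissible integer of $5106$ digits, and the
proposal of Eriksson and Lagarias is false unless there are only finitely
many Pell primes. For $k=-4$ we also show that this is the only obstruction,
beyond congruence conditions on the curvature, that is determined by the
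reduction of a packing to some modulus.

\section{Introduction}

Four mutually tangent circles on a sphere of radius $R$ have signed
geodesic curvatures $a,b,c,d$ satisfying
\begin{equation}\label{desc}
Q_{\sD}(a,b,c,d):=2(a^2+b^2+c^2+d^2)-(a+b+c+d)^2=k,\qquad k=-4/R^2;
\end{equation}
see \cite{LMW}. On the unit sphere $k=-4$, and a circle of radius $r$ has
curvature $\cot r$. The plane is the limiting case $k=0$. Exchanging the
$i$-th circle for the other circle tangent to the remaining three is a
linear operation $\bS_i$; for example
$\bS_4(a,b,c,d)=(a,b,c,2(a+b+c)-d)$. The $\bS_i$ generate the
{\em Apollonian group} $\sA$, and an orbit of $\sA$ lists the curvatures of
an Apollonian packing. If one quadruple is integral then all are, and the
basic question is which integers occur.

Call an integer {\em admissible} for a packing if it is congruent to a
curvature modulo every positive integer, and {\em missing} if it is
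admissible but is not a curvature. The {\em local-global principle} asserts
that only finitely many positive integers are missing. For $k=0$ it was
conjectured by Graham et al.\ \cite{GLMWY} and by Fuchs and Sanden
\cite{FS}, and Bourgain and Kontorovich \cite{BK} showed that the missing
integers have density zero. Haag, Kertzer, Rickards and Stange \cite{HKRS}
then disproved it, by showing that many packings contain no curvature in
certain families $ux^2$ or $ux^4$. Quadratic obstructions have since been
found in other Euclidean packings \cite{RS}, \cite{SSWWZ}.

Eriksson and Lagarias \cite{EL} developed the reduction theory of
\eqref{desc} for all $k$. For $k=\pm4$ they suggested that congruence
conditions involve only the primes $2$ and $3$, and that the local-global
principle holds, although they found their numerical data inconclusive.

This paper treats the spherical case $k=4m<0$. Its arithmetic turns out to
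differ from that of the plane in both directions: the quadratic
obstructions disappear, and a new, exponentially sparse obstruction
appears. To describe it, write
\[
(1+\sqrt2)^j=H_j+P_j\sqrt2,
\]
so that $P_j=1,2,5,12,29,\dots$ are the Pell numbers.

In \S\ref{forms} we recall the binary quadratic form attached to a circle.
In \S\ref{cong} we determine enough of the $p$-adic closure of an orbit to
prove admissibility to all moduli. In particular there are no congruence
conditions at primes $p\ge5$, as expected in \cite{EL}. We also define a
sign $\sigma(\sP)=\pm1$, read off from the curvatures of a packing $\sP$
modulo $8$.

In \S\ref{pell} we exhibit the obstruction. Theorem~\ref{k8} shows
unconditionally that the local-global principle fails for infinitely many
packings, for each of infinitely many $k<0$. For example the packing
$(0,1,2,3)$, which has $k=-8$, misses all of
\[
4,\quad 140,\quad 4756,\quad 161564,\quad\dots,\quad 2P_{4i+2},\quad\dots .
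\]
On the unit sphere the integers affected are the $H_j$ with $j$ odd.
Theorem~\ref{k4} shows that a packing with $\sigma=-1$ misses an admissible
$H_j$ whenever $P_j$ has no prime factor $5\pmod 8$, and also, with at most
one exception, whenever $P_j$ is prime. Thus {\em the local-global
principle on the unit sphere implies that there are only finitely many Pell
primes}. Infinitely many are expected, but this is not known. So for
$k=-4$ each exception we give is unconditional, while the existence of
infinitely many in a single packing remains conditional.

In \S\ref{complete} we prove a converse. For $k=-4$ we determine exactly
which positive integers occur in packings congruent to a given one to
arbitrarily large moduli. They are all the admissible ones, except for the
$H_j$ just described for which $P_j$ has no prime factor $5\pmod 8$.

In \S\ref{quad} we prove that for every $k=4m<0$, an integer quadratic
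polynomial with positive leading coefficient that takes one admissible
value takes infinitely many values which are curvatures of the packing
itself. Hence the quadratic obstructions of \cite{HKRS} have no spherical
analogue.

The mechanism in \S\ref{pell} is Gauss's genus theory. It is an instance of
the spinor exceptions of ternary forms, which go back to Jones and Pall
\cite{JP} and were interpreted as a Brauer--Manin obstruction by
Colliot-Th\'el\`ene and Xu \cite{CTX}. Sarnak \cite{Sa} remarked on the
absence of a spin obstruction in the Euclidean case, and the obstructions
of \cite{HKRS} are of a different nature, since they are not determined by
congruences on the packing. To our knowledge, spinor exceptions have not
previously been observed in a circle packing.

\section{Descartes Quadruples and Binary Forms}\label{forms}

Throughout, $k=4m$ with $m$ a negative integer. A {\em packing} $\sP$ is
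the set of quadruples obtained, by $\sA$ and by permutations, from a
primitive $\bv\in\zz^4$ having $Q_{\sD}(\bv)=4m$ and positive coordinate
sum. Its {\em curvatures} are the entries of these quadruples. Note that
the permutations normalize $\sA$. A quadruple with $a\le b\le c\le d$ and
$a+b+c\ge d>0$ is a {\em root quadruple}, and a packing contains at most
one \cite[Theorem 3.2]{EL}.

Write $[A,B,C]$ for the form $Ax^2+2Bxy+Cy^2$. Following \cite{GLMWY} and
\cite[\S4]{EL}, attach to a solution $\bw=(a,b,c,d)$ of \eqref{desc} the
form
\[
f_{\bw}=[A,B,C]:=\left[a+b,\ \tfrac12(a+b+c-d),\ a+c\right].
\]
Here $B$ is integral, since \eqref{desc} forces $a+b+c+d$ to be even.
Equation \eqref{desc} is equivalent to
\begin{equation}\label{det}
AC-B^2=a^2-m,
\end{equation}
and the quadruple is recovered as
\begin{equation}\label{inv}
\bw=(a,\ A-a,\ C-a,\ A+C-2B-a).
\end{equation}
These formulas hold over $\zz$ and over each $\zz_p$. In the Euclidean case
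the last assertion of the next lemma is Sarnak's observation; see
\cite{Sa}.

\begin{lemma}\label{tangent}
Let $\bw\in\sP$ have first entry $a$. Then $f_{\bw}$ is positive definite,
and every form $GL(2,\zz)$-equivalent to it is attached to a quadruple of
$\sP$ with first entry $a$. In particular $f_{\bw}(x,y)-a$ is a curvature
of $\sP$ whenever $\gcd(x,y)=1$.
\end{lemma}

\begin{proof}
By \eqref{det} the form is definite, so its values $a+b$, $a+c$, $a+d$ have
the same sign. Permuting, we see that all six sums of two entries have the
same sign. This sign is positive for $\bv$, and each $\bS_i$ fixes one of
the sums.

Exchanging $b$ and $c$, applying $\bS_4$, and exchanging $c$ and $d$
replace $f(x,y)$ by $f(y,x)$, $f(x,-y)$ and $f(x+y,-y)$ respectively. These
substitutions generate $GL(2,\zz)$. Finally, a primitively represented
value is the first coefficient of an equivalent form.
\end{proof}

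We also need the chain of circles tangent to two given ones. The polynomial
$u(t)=At^2-2Bt+c$ has $u(0)=c$, $u(1)=d$ and
$u(t+1)+u(t-1)=2(a+b+u(t))$. Hence
\begin{equation}\label{chain}
(\bS_4\bS_3)^t(a,b,c,d)=(a,\ b,\ u(2t),\ u(2t+1)).
\end{equation}
The form attached to this quadruple is $f_{\bw}(x-2ty,y)$. Likewise
$(\bS_4\bS_2)^t$ gives $f_{\bw}(x,y-2tx)$. By symmetry, the matrix entries
of every $(\bS_i\bS_j)^t$ are polynomials in $t$ with integer coefficients.

\section{Congruence Conditions}\label{cong}

\subsection{Local Orbits}

This subsection is a spherical counterpart of the results of Fuchs
\cite{Fu}; we give direct proofs. Fix $\bv\in\sP$. Let $\sA^+$ be the group
generated by the products $\bS_i\bS_j$, let $G_p$ be its closure in
$GL(4,\zz_p)$, and put $\sO_p=G_p\bv$.

\begin{lemma}\label{crt}
The set $\sA^+\bv$ is dense in $\prod_p\sO_p$. An integer $n$ is admissible
if and only if there is a position $i$ such that, for every $p$, some
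element of $\sO_p$ has $i$-th entry $n$.
\end{lemma}

\begin{proof}
Let $e\ge1$, and let $g_p\in\sA^+$ be given for $p$ in a finite set. Choose
$t_p\equiv1\pmod{p^e}$ divisible by $q^e$ for the other primes $q$ of the
set. Write $g_p$ as a word in the $\bS_i\bS_j$ and raise each letter to the
power $t_p$. By \eqref{chain}, the product of the resulting words is
congruent to $g_p$ modulo $p^e$ for each $p$. This proves density.

An $i$-th entry of an element of $\sA\bv$ is also an $i$-th entry of an
element of $\sA^+\bv$, since we may apply one more $\bS_j$ with $j\ne i$.
If $n$ is admissible, one position therefore serves for infinitely many of
the moduli $r!$, and we conclude by compactness of $\sO_p$. The converse
follows from density.
\end{proof}

\begin{lemma}\label{fiber}
Let $p$ be odd, and let $\bw\in\zz_p^4$ be a solution of \eqref{desc} whose
$j$-th entry $a$ satisfies $a^2\not\equiv m\pmod p$. Then $G_p\bw$ contains
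every solution with $j$-th entry $a$. In particular each other position
takes on $G_p\bw$ every value $b\not\equiv-a\pmod p$, and it takes every
value in $\zz_p$ if $m-a^2$ is a square.
\end{lemma}

\begin{proof}
We may take $j=1$. The substitutions following \eqref{chain}, with
$t\in\zz_p$, generate $SL(2,\zz_p)$. A binary form with unit determinant
$\Delta=a^2-m$ represents every unit, and so is $SL(2,\zz_p)$-equivalent to
$[1,0,\Delta]$. This gives the first assertion. For the second, use the
forms $[A,0,\Delta/A]$ and $[A,\sqrt{-\Delta},0]$, and permute the last
three entries.
\end{proof}

\begin{theorem}\label{local}
(1) For $p\ge5$, the set $\sO_p$ consists of all primitive solutions of
\eqref{desc} in $\zz_p^4$. In particular each position takes every value in
$\zz_p$.

(2) Suppose that $m\equiv2\pmod3$, or that $m\equiv1\pmod 3$ and some
curvature of $\sP$ is divisible by $3$. Then each position takes on $\sO_3$
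every value in $\zz_3$.
\end{theorem}

\begin{proof}
(1) Let $\bw$ be any primitive solution. Some sum of two of its entries is
a unit. Along the corresponding chain \eqref{chain}, one entry takes
$(p+1)/2\ge3$ values modulo $p$. So some element of $G_p\bw$ has an entry
$a$ with $a^2\not\equiv m$, say in position $j$.

Given a position $i$ and $n\in\zz_p$, choose a position $h\ne i,j$ and
$a'\in\zz_p$ with
\[
a'\not\equiv-a,\qquad a'\not\equiv-n,\qquad a'^2\not\equiv m\pmod p.
\]
This is possible because at most four classes are excluded. By
Lemma~\ref{fiber} position $h$ takes the value $a'$, and then position $i$
takes the value $n$. Now take $i=1$ and a fixed $n$ with
$n^2\not\equiv m$. Lemma~\ref{fiber} shows that $G_p\bw$ contains the
quadruple with first entry $n$ and form $[1,0,n^2-m]$. So there is only one
orbit.

(2) If $m\equiv2\pmod3$ then $a^2\not\equiv m$ always. Only two classes are
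excluded for $a'$, and the same argument applies. If $m\equiv1\pmod 3$ and
$3\mid a$, then $m-a^2$ is a unit square. The other three positions then
take every value, including $0$, and a second application of
Lemma~\ref{fiber} covers the remaining position.
\end{proof}

\subsection{The Sign of a Packing}

Let $\chi$ be the character modulo $8$ with $\chi(1)=\chi(3)=1$ and
$\chi(5)=\chi(7)=-1$. Then $\chi(p)=(\frac{-2}{p})$ for odd primes $p$, and
$\chi(x+4)=-\chi(x)$.

\begin{theorem}\label{sign}
(1) Let $k=-4$. Every quadruple of $\sP$ has two odd and two even entries.
There are signs $\eta,\sigma\in\{\pm1\}$ such that every odd curvature is
$\eta\pmod4$, and $\chi(\eta+b)=\sigma$ for every even curvature $b$. Every
integer $n\equiv\eta\pmod4$ is admissible.

(2) Let $m\equiv-2\pmod{24}$, and suppose that $\sP$ has an even curvature
and a curvature divisible by $3$. Every quadruple of $\sP$ has two odd and
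two even entries. There is a sign $\sigma$ such that $\chi(b)=\sigma$ for
every odd curvature $b$. Every even integer is admissible.
\end{theorem}

\begin{proof}
The number of odd entries is even, and the $\bS_i$ preserve the parity of
each entry. In case (1), if all entries had the same parity then $4$ would
divide $AC=B^2+a^2+1$, which is impossible. In case (2) both parities
occur, by hypothesis and primitivity. So two entries are odd. Each $\bS_i$
leaves an odd and an even entry unchanged, so it suffices to check that the
signs are well defined within one quadruple.

For admissibility it suffices, by Lemma~\ref{crt} and Theorem~\ref{local},
to show that $n$ is a $2$-adic limit of curvatures. By Lemma~\ref{tangent}
this holds if $n+a=f_{\bw}(x,y)$ for some $\bw\in\sP$ and some primitive
$(x,y)\in\zz_2^2$. We use the identity
\begin{equation}\label{square}
Af_{\bw}(x,y)=X^2+(a^2-m)y^2,\qquad X=Ax+By.
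\end{equation}
For odd $A$, the pair $(x,y)$ is primitive if and only if $(X,y)$ is.

(1) If $a$ is even and $b,c$ are odd, then $B$ is even and
$AC\equiv1\pmod4$, so $b\equiv c\pmod 4$. This defines $\eta$. If $a$ is
odd and $b,c$ are even, then $B$ is odd and $AC\equiv3\pmod8$. Hence
$\chi(a+b)=\chi(a+c)$, and so $\chi(\eta+b)=\chi(\eta+c)$. This defines
$\sigma$.

Now take $a$ even and $b$ odd. With $X$ a unit and $y\in\{0,2\}$, the right
side of \eqref{square} takes every value in $1+4\zz_2$. If
$n\equiv\eta\pmod4$, then $A(n+a)\equiv A^2\pmod 4$ is such a value.

(2) If $a$ is even and $b,c$ are odd, then $B$ is odd and
$AC\equiv3+a^2\pmod8$. In particular $4\mid A+C$, so
\[
bc=AC-a(A+C)+a^2\equiv3+2a^2\equiv3\pmod 8.
\]
Thus $\chi(b)=\chi(c)$, which defines $\sigma$.

Now take $a$ odd and $b$ even, so that $a^2-m\equiv3\pmod8$. With one of
$X,y$ a unit and the other in $\{0,2\}$, the right side of \eqref{square}
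takes every unit value. If $n$ is even, then $A(n+a)$ is a unit.
\end{proof}

\section{Integers Missing from a Packing: Pell Numbers}\label{pell}

By \eqref{det}, a circle of curvature $n$ carries a form of determinant
$n^2-m$. When this is twice a square, genus theory restricts the values of
the form modulo $8$, and the restriction can conflict with the sign of the
packing.

\begin{lemma}\label{genus}
Let $[A,B,C]$ be a positive definite integral form with $AC-B^2=2y^2$ and
$A$ odd. Then $e=\gcd(A,B,C)$ divides $y$, and $\chi(A)=\chi(e)$.
\end{lemma}

\begin{proof}
Since $e^2\mid 2y^2$ we have $e\mid y$. Dividing by $e$, we may assume that
$e=1$. Let $p\mid A$ be a prime with $\chi(p)=-1$. The form $x^2+2y^2$ is
anisotropic modulo $p$, and $AC=B^2+2y^2$. So $p$ divides $B$, and it
divides $AC$ to an even power. As $e=1$ we have $p\nmid C$, so $p$ divides
$A$ to an even power. Since $A>0$, it follows that $\chi(A)=1$.
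\end{proof}

\begin{theorem}\label{k8}
Let $k=-8s^2$, where $s\ge1$ is a product, possibly empty, of primes $p>3$
with $p\equiv1$ or $3\pmod8$. Let $\sP$ be any packing with this value of
$k$ that has an even curvature and a curvature divisible by $3$. Then all
the integers
\[
n=2sP_{2j},\qquad j\ge1,\quad(-1)^j=-\sigma(\sP),
\]
are missing from $\sP$. In particular the local-global principle fails for
$\sP$. For each such $k$ there are infinitely many such packings.
\end{theorem}

\begin{proof}
Here $m=-2s^2\equiv-2\pmod{24}$, so Theorem~\ref{sign}(2) applies and $n$
is admissible. From $H_{2j}^2-2P_{2j}^2=1$ we obtain
\[
(2P_{2j})^2+2=2H_{2j}^2,\qquad n^2-m=2(sH_{2j})^2 .
\]
The first equation shows that $-2$ is a square modulo each prime factor of
the odd number $H_{2j}$. Hence $\chi(e)=1$ for every positive divisor $e$
of $sH_{2j}$. Also $P_0=0$, $P_2=2$ and $P_{2j+2}=6P_{2j}-P_{2j-2}$, which
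gives $n\equiv4j\pmod 8$.

Suppose that $n$ is a curvature, and choose $(n,b,c,d)\in\sP$ with $b$ odd.
Lemma~\ref{genus} gives $\chi(n+b)=1$. But
$\chi(n+b)=(-1)^j\chi(b)=(-1)^j\sigma=-1$, a contradiction.

Finally, for $r\ge 0$ the form $[1,0,r^2-m]$ gives the primitive root
quadruple
\begin{equation}\label{family}
(-r,\ r+1,\ r^2+r-m,\ r^2+r+1-m).
\end{equation}
These lie in distinct packings, which satisfy the hypotheses when
$6\mid r$.
\end{proof}

We turn to the unit sphere. The positive solutions of $n^2+1=2y^2$ are
$(n,y)=(H_j,P_j)$ with $j$ odd. The recurrence $H_{j+2}=6H_j-H_{j-2}$, with
$H_1=1$ and $H_3=7$, shows that $H_j\equiv\pm1\pmod8$ according as
$j\equiv\pm1\pmod4$. By Theorem~\ref{sign}(1), such an $H_j$ is admissible
if and only if $j\equiv\eta\pmod4$.

\begin{theorem}\label{k4}
Let $\sP$ be a packing with $k=-4$ and $\sigma=-1$, and let $j>0$ with
$j\equiv\eta\pmod4$.

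(1) If $P_j$ has no prime factor $p\equiv5\pmod8$, then $H_j$ is missing
from $\sP$.

(2) If $P_j$ is prime, then $H_j$ is missing from $\sP$, unless $\sP$ has
the root quadruple
\begin{equation}\label{exc}
(P_j-H_j,\ 2P_j-H_j,\ H_j,\ 3P_j-H_j).
\end{equation}
\end{theorem}

\begin{proof}
Put $n=H_j$, which is admissible. Suppose that $\bw=(n,b,c,d)\in\sP$, with
$b$ even. The form $f_{\bw}=[A,B,C]$ has determinant $2P_j^2$. Since
$n\equiv\eta\pmod8$, we have $\chi(A)=\chi(\eta+b)=-1$. By
Lemma~\ref{genus}, $e=\gcd(A,B,C)$ is a divisor of $P_j$ with $\chi(e)=-1$.
The prime factors of $P_j$ are odd and divide $n^2+1$, so they are
$1\pmod4$. Hence one of them is $5\pmod8$, which proves (1).

If $P_j$ is prime then $e=P_j$. The form $f_{\bw}/e$ is then positive of
determinant $2$, so it is equivalent to $[1,0,2]$. By Lemma~\ref{tangent}
and \eqref{inv}, $\sP$ contains \eqref{exc}. Its entries are increasing,
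because $P_j<H_j<\frac32P_j$, and the first three add up to the fourth. So
it is the root quadruple.
\end{proof}

\begin{coro}\label{cor}
Suppose that for infinitely many odd $j$ the number $P_j$ is prime, or has
no prime factor $5\pmod 8$. Then for at least one value of $\eta$, the
local-global principle fails for every packing with $k=-4$, $\sigma=-1$ and
this $\eta$. In particular it fails for $(-2,4,5,5)$ or for $(-2,3,7,8)$.
\end{coro}

\begin{proof}
Infinitely many of these $j$ lie in one class $\eta\pmod4$, and a given
packing has the root quadruple \eqref{exc} for at most one $j$. The two
packings named have $(\eta,\sigma)=(1,-1)$ and $(-1,-1)$ respectively.
\end{proof}

\paragraph{Remarks.}
(1) For each $\eta$ there are infinitely many packings with $\sigma=-1$.
Take $m=-1$ in \eqref{family}, with $r\equiv3\pmod8$ for $\eta=1$ and
$r\equiv2\pmod8$ for $\eta=-1$.

(2) The packing $(-2,4,5,5)$ misses $H_5=41$ and $H_{13}=47321$, because
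$P_5=29$ and $P_{13}=33461$ are prime. It misses $H_{17}=1607521$ because
$P_{17}=137\cdot8297$, with both factors $1\pmod 8$. The number $P_{13339}$
has been proved prime (see \cite{We}), so $(-2,3,7,8)$ misses $H_{13339}$,
which has $5106$ digits.

(3) The packing $(0,1,1,2)$, whose missing curvatures are tabulated in
\cite{EL}, has $\sigma=+1$. So the obstruction could not have appeared in
those data.

\section{Completeness of the Obstruction}\label{complete}

The proofs in \S\ref{pell}, apart from that of Theorem~\ref{k4}(2), exclude
$n$ using only the reduction of the packing modulo $8$. We now determine
what can be excluded using any modulus at all.

\begin{defi}
An integer $n$ is {\em approximable} for $\sP$ if, for every $M\ge1$, it is
a curvature of some packing that has the same value of $k$ as $\sP$ and the
same set of quadruples modulo $M$.
\end{defi}

Curvatures are approximable, and approximable integers are admissible.

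\begin{theorem}\label{approx}
Let $n>0$ be admissible for $\sP$.

(1) If $n^2-m$ is not of the form $cy^2$ with $c\in\{1,2,3,6\}$, then $n$
is approximable.

(2) Let $k=-4$. Then $n$ fails to be approximable if and only if
$\sigma=-1$ and $n=H_j$ for an odd $j$ such that $P_j$ has no prime factor
$5\pmod8$.
\end{theorem}

\begin{proof}
Put $\Delta=n^2-m$. By Lemma~\ref{crt}, after reordering $\bv$ there is for
each $p$ some $\bw_p\in\sO_p$ with first entry $n$. Write $f_p$ for its
form. The Hilbert symbol
\[
\epsilon_p=(t_p,-\Delta)_p,\qquad t_p\text{ a nonzero value of }f_p,
\]
does not depend on $t_p$, and equals $1$ if $p\nmid2\Delta$.

\medskip\noindent
{\bf Claim.} {\em If the $\bw_p$ can be chosen with
$\prod_p\epsilon_p=1$, then $n$ is approximable.}
\medskip

By the existence theorem for rationals with prescribed Hilbert symbols
\cite[Ch.~III, Theorem 4]{Se}, there is a rational $t>0$ with
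$(t,-\Delta)_p=\epsilon_p$ for all $p$. The form $t(x^2+\Delta y^2)$ is
equivalent to $f_p$ over $\qq_p$ for all $p$, and over $\zz_p$ for almost
all $p$. Changing the lattice $\zz^2$ at the finitely many remaining
primes, we obtain a positive integral form $f$ that is
$\zz_p$-equivalent to $f_p$ for every $p$. Its determinant is $\Delta$, so
the local equivalences have determinant $\pm1$.

A binary form over $\zz_p$ is equivalent to a diagonal form or to a
multiple of $[0,1,0]$ or $[2,1,2]$. It therefore has an automorph of
determinant $-1$, and we may take the equivalences in $SL(2,\zz_p)$. Since
$SL(2,\zz)$ maps onto $SL(2,\zz/M\zz)$, we may assume that
$f\equiv f_p\pmod{M\zz_p}$ for all $p\mid M$.

Let $\bw$ be the quadruple \eqref{inv} with first entry $n$ and form
$f=[A,B,C]$. Its coordinate sum is positive. It is primitive, because its
entries generate the ideal $(n,A,2B,C)$, which is unchanged by local
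equivalence. By Lemma~\ref{crt} it is congruent modulo $M$ to an element of
$\sA^+\bv$. This proves the claim.

(1) Some prime $\ell\ge5$ divides $\Delta$ to an odd power. By
Theorem~\ref{local} we may take $f_\ell=[t,0,\Delta/t]$ for any unit $t$.
Then $\epsilon_\ell=(\frac t\ell)$ can be given either sign, and the claim
applies.

(2) The number $n^2+1$ is not a square and is prime to $3$. By (1) we may
therefore assume that $n=H_j$ and $\Delta=2P_j^2$, with
$n\equiv\eta\pmod 8$. The quadruple $\bw_2$ has an even entry $b$, and
\[
\epsilon_2=(n+b,-2)_2=\chi(n+b)=\sigma .
\]
We have $\epsilon_3=1$, and for $p\ge5$ the choice $f_p=[1,0,\Delta]$ gives
$\epsilon_p=1$. This settles the case $\sigma=1$.

Let $\sigma=-1$. If a prime $p\equiv5\pmod8$ divides $P_j$, take
$f_p=[p,0,\Delta/p]$ at this one prime instead. The quadruple is primitive,
as $p\nmid n$, and $\epsilon_p=(p,-2)_p=-1$. So the claim applies again. If
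there is no such prime, then Theorem~\ref{k4}(1) excludes $n$ from every
packing congruent to $\sP$ modulo $8$.
\end{proof}

\section{Integers Represented by a Packing: Quadratic Families}\label{quad}

Theorem~\ref{approx} does not rule out obstructions like those of
\cite{HKRS}, which distinguish between congruent packings. The next result
concerns the packing itself.

\begin{theorem}\label{noquad}
Let $\sP$ be a packing with $k=4m<0$, and let
$g(x)=\alpha x^2+\beta x+\gamma\in\zz[x]$ with $\alpha>0$. If $g(x_0)$ is
admissible for one integer $x_0$, then $g(x)$ is a curvature of $\sP$ for
infinitely many integers $x$.
\end{theorem}

Replacing $g(x)$ by $g(x_0+qx)$ shows that we may also require
$x\equiv x_0\pmod q$, for any $q\ge1$.

We will find these curvatures among the neighbors of one suitably chosen
circle. This leads to a ternary quadratic equation with a coprimality
condition. To handle that condition we use a theorem of Cao and Huang
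\cite[Theorem 1.6(i)]{CH}, in the following case.

\begin{quote}\em
Let $F$ be a nondegenerate indefinite ternary form over $\qq$, and let $U$
be a Zariski open subset of $\Spin(F)$ whose complement has codimension at
least two. Then $U(\qq)$ is dense in the space $U({\mathbb A}_f)$ of finite
adelic points.
\end{quote}

The next lemma combines this with the standard spinor norm argument;
compare \cite[\S5]{CTX}.

\begin{lemma}\label{ternary}
Let $F(X,Y,Z)$ be a nondegenerate indefinite integral quadratic form, let
$t\in\zz$, and let $W$ be the surface $F=t$. Suppose that an odd prime
$\ell\nmid\det F$ divides $t$ exactly once. Let $\Omega_p\subset W(\zz_p)$
be nonempty open sets, with $\Omega_\ell=W(\zz_\ell)$. Suppose that for
almost all $p$ the set $\Omega_p$ consists of all points with
$(X,Y)\not\equiv(0,0)\pmod p$. Then infinitely many points of $W(\zz)$ lie
in every $\Omega_p$.
\end{lemma}

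\begin{proof}
Let $E\subset W$ be the locus $X=Y=0$, which is finite. By the
Hasse--Minkowski theorem $W$ has a rational point. Its rational points are
then Zariski dense, so there is one, $\xi$, outside $E$. Choose
$\xi_p\in\Omega_p$, with $\xi_p=\xi$ for almost all $p$. By Witt's theorem
$\xi_p=h_p\xi$ with $h_p\in SO(F,\qq_p)$, and we take $h_p=1$ for almost
all $p$.

Let $\theta$ denote the spinor norm, and put $\delta=-t\det F$. The
stabilizer of a point of $W(\qq_p)$ is the rotation group of a plane of
determinant $-\delta$. Its spinor norms are therefore exactly the classes
$\lambda$ with $(\lambda,\delta)_p=1$.

Since $F$ is unimodular at $\ell$, some element of $SO(F,\zz_\ell)$ has a
nonsquare unit as its spinor norm. The symbol of this unit with $\delta$ is
$-1$. Applying this element to $\xi_\ell$ if necessary, we may assume that
$\prod_p(\theta(h_p),\delta)_p=1$. By \cite[Ch.~III, Theorem 4]{Se} there
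is then $\lambda\in\qq^*$ with $(\lambda,\delta)_p=(\theta(h_p),\delta)_p$
for all $p$. The spinor norm of an indefinite rational ternary form is
surjective \cite[101:8]{OM}, so $\lambda=\theta(h)$ for some
$h\in SO(F,\qq)$. Put $\xi'=h\xi$.

The element $h_ph^{-1}$ takes $\xi'$ to $\xi_p$, and its spinor norm can be
cancelled by an element fixing $\xi'$. Hence $\xi_p\in\Spin(F,\qq_p)\xi'$
for every $p$. Let $U$ be the set of $z\in\Spin(F)$ with $z\xi'\notin E$.
The group has dimension three and the stabilizer has dimension one, so the
complement of $U$ has codimension at least two.

For each $p$ the condition $z\xi'\in\Omega_p$ defines a nonempty open
subset of $\Spin(F,\qq_p)$, which must meet $U(\qq_p)$. For almost all $p$
it holds at all $\zz_p$-points of $U$. By the theorem of Cao and Huang,
some $z\in U(\qq)$ satisfies all these conditions. Then $z\xi'$ is an
integer point lying in every $\Omega_p$. Deleting the points already found
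from $\Omega_2$ and repeating gives infinitely many.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{noquad}]
Put $n=g(x_0)$ and
\[
D=4\alpha\gamma-\beta^2,\qquad N=D^2-16\alpha^2m .
\]
Since $m<0$ we have $N\ne0$. Let $S$ be the set of primes dividing
$6\alpha N$, and fix a prime $\ell\notin S$.

\medskip\noindent
{\bf Claim.} {\em There is $\bw=(a,b,c,d)\in\sP$ such that}
\begin{itemize}
\item[(i)] {\em for $p\in S$, the equation $f_{\bw}(X,Y)=a+n$ has a
primitive solution in $\zz_p^2$;}
\item[(ii)] {\em $\ell$ divides $4\alpha a+D$ exactly once;}
\item[(iii)] {\em $f_{\bw}\not\equiv0\pmod p$ for all
$p\notin S\cup\{\ell\}$.}
\end{itemize}

After reordering $\bv$, for each $p\in S$ there is $\bw_p\in\sO_p$ with
second entry $n$. For $\bw_p$ the equation in (i) has the solution $(1,0)$,
with gradient $(2A,2B)$. If this gradient vanished, the first entry would
be $-n$, and \eqref{det} would give $n^2=m$, which is false. By the
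implicit function theorem, (i) holds for all $\bw$ close to $\bw_p$.

Next choose $a_\ell\in\zz_\ell$ satisfying (ii). One of the forms
$[1,0,a_\ell^2-m]$ and $[1,1,a_\ell^2-m+1]$ has $A\ne C$, so its quadruple
$\bw_\ell$ has distinct second and third entries. By Theorem~\ref{local}
this quadruple lies in $\sO_\ell$. Lemma~\ref{crt} now gives $\bw\in\sP$
satisfying (i) and (ii), with $b\ne c$.

A prime violating (iii) divides $A-C=b-c$. The matrices
$(\bS_4\bS_1)^\tau$ fix $b$ and $c$. By \eqref{chain} they replace $A=a+b$
by
\[
4(b+c)\tau^2-2(a+b+c-d)\tau+(a+b).
\]
Let $p\ge5$ divide $b-c$. If all three coefficients were divisible by $p$,
then $b$, $c$, $a$ and $d$ would be too, contrary to primitivity. So the
polynomial has a nonzero value modulo $p$. Choose $\tau$ to give such a
value at each $p\mid b-c$ outside $S\cup\{\ell\}$, and to be divisible by
high powers of the primes in $S\cup\{\ell\}$. This achieves (iii) and
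preserves (i) and (ii), proving the claim.

Now put
\[
F(X,Y,Z)=4\alpha f_{\bw}(X,Y)-Z^2,\qquad t=4\alpha a+D,\qquad
\Delta=a^2-m .
\]
For $Z=2\alpha x+\beta$, the equation $F=t$ says that
$g(x)=f_{\bw}(X,Y)-a$. We have $\det F=-16\alpha^2\Delta$ and
\begin{equation}\label{res}
16\alpha^2\Delta=(t-D)^2-16\alpha^2m\equiv N\pmod t .
\end{equation}
So no prime outside $S$ divides both $t$ and $\Delta$. In particular
$\ell\nmid\det F$.

Let $\Omega_p$ be the set of solutions of $F=t$ in $\zz_p^3$ with
$(X,Y)\not\equiv(0,0)\pmod p$ and $Z\in\beta+2\alpha\zz_p$. The last
condition is vacuous for $p\notin S$. We check that $\Omega_p$ is nonempty.

{\em Case 1. $p\in S$.} Use (i) with $Z=2\alpha x_0+\beta$.

{\em Case 2. $p\notin S$ and $p\nmid\Delta$.} Choose $Z\in\{0,1\}$ with
$t+Z^2$ a unit. The form $f_{\bw}$ represents every unit.

{\em Case 3. $p\notin S$ and $p\mid\Delta$.} Then $p\nmid t$, so
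$p\ne\ell$. By (iii), $f_{\bw}$ takes a unit value $\mu$ at some
$(X_0,Y_0)$. The conic $4\alpha\mu r^2-Z^2=t$ has at least $p-1\ge4$ points
modulo $p$, and at most two of them have $r=0$. Lift a point with $r\ne0$
to $\zz_p$ and take $(X,Y)=(rX_0,rY_0)$.

Finally $\Omega_\ell=W(\zz_\ell)$, since $X\equiv Y\equiv0\pmod\ell$ would
give $Z^2\equiv-t\pmod{\ell^2}$, contrary to (ii). Lemma~\ref{ternary}
gives infinitely many integer solutions with $\gcd(X,Y)=1$ and
$Z\equiv\beta\pmod{2\alpha}$. As $f_{\bw}$ is definite, they involve
infinitely many values of $Z$. By Lemma~\ref{tangent} the corresponding
values $g(x)$ are curvatures.
\end{proof}

\paragraph{Remark.}
For $k=0$ and $g(x)=ux^2$ one has $N=0$. Then \eqref{res} shows that every
prime dividing $t$ also divides $\det F$, so there is no prime $\ell$. This
is the step that fails for the Euclidean packings of \cite{HKRS}.

\medskip
These results suggest the following replacement for the proposal of
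Eriksson and Lagarias on the unit sphere.

\paragraph{Conjecture.} {\em In a packing with $k=-4$, every sufficiently
large admissible integer $n$ is a curvature, except possibly when
$\sigma=-1$ and $n^2+1$ is twice a square.}

\medskip
Theorems~\ref{approx} and \ref{noquad} are evidence for this conjecture and
do not prove it. It would be interesting to extend Theorem~\ref{noquad} to
the quartic families $ux^4$. It also remains open to verify the hypothesis
of Corollary~\ref{cor}, which is a question about Pell numbers alone.

\end{document}
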